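\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.15in,right=1.15in,top=0.9in,bottom=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\omb}{\bar{\omega}}
\newcommand{\rb}{\bar{r}}
\newcommand{\zb}{\bar{z}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Tm}{T_{max}}

\title{Growth faster than $t^{d/2}$ for anti-parallel axisymmetric
Euler flows in dimensions $d\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

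\begin{abstract}
We study axisymmetric, swirl-free Euler flows on $\R^d$, $d\ge3$, whose
scalar vorticity is odd across a plane and of one sign on each side of it.
Under a moment condition, satisfied whenever the vorticity has compact
support, we prove that the radial moment of every such global solution grows
faster than $t^{d/2}$. For $d\ge4$ the previous exponents, due to Gustafson,
Miller and Tsai, were at most $2/3$. For $d=3$ this removes the logarithmic
loss in a bound of Cao, Fan and Qin. For compactly supported vorticity we also
show that, at every large time, the support has radius at least $ct$ and all
$L^p$ norms are at least $ct^{(d-2)/2}$. For $d=3$ the exponents previously
known at every large time were $3/4$ and $1/4$, up to logarithms.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid filling $\R^d$, $d\ge3$,
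obey the Euler equations
\begin{equation}\label{euler}
  \p_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad
  u|_{t=0}=u^0 .
\end{equation}
Our question is how fast vorticity \emph{must} be stretched when two
mirror-image vortex rings meet head on.

\subsection{Axisymmetric flows without swirl}

Put
\[
  k=d-2,\qquad r=|(x_1,\dots,x_{d-1})|,\qquad z=x_d .
\]
A flow is axisymmetric and swirl-free if $u=u_r(r,z,t)e_r+u_z(r,z,t)e_z$.
Its incompressibility and its scalar vorticity $\om$ are expressed by
\begin{equation}\label{divcurl}
  \p_ru_r+\p_zu_z+\frac kr u_r=0,\qquad \om=\p_ru_z-\p_zu_r ,
\end{equation}
and \eqref{euler} reduces to
\begin{equation}\label{transport}
  (\p_t+u\cdot\nabla)\frac{\om}{r^k}=0 .
\end{equation}
The flow preserves the volume $r^k\,dr\,dz$, so it carries the measure
$\om\,dr\,dz$ along with it.

\subsection{Existence of solutions}

We work with the solutions provided by the following result, recorded by
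Gustafson, Miller and Tsai in \cite[Theorem 1.1]{GMT}.

\begin{theorem}\label{exist}
Suppose that $u^0\in H^s(\R^d)$, $s>2+\frac d2$, is divergence-free,
axisymmetric and swirl-free, and that its vorticity satisfies
$\om^0/r^k\in L^1\cap L^\infty(\R^d)$. Then \eqref{euler} has a unique maximal
solution $u\in C([0,\Tm);H^s)\cap C^1([0,\Tm);H^{s-1})$. It has the same
symmetry as $u^0$ and constant kinetic energy. If $d=3,4$, then $\Tm=\infty$.
\end{theorem}

For compactly supported $\om^0$, Lim and Jeong \cite{LJ} proved that
$\Tm=\infty$ for $d=5,6$ as well.

\subsection{Anti-parallel data}

Let $\Pi_+=\{(r,z): r>0,\ z>0\}$. The hypotheses of \cite{GMT} are that
$\om^0\not\equiv0$ and
\begin{equation}\label{ass1}
  \om^0(r,-z)=-\om^0(r,z),\qquad \om^0\ge0\ \text{ in }\Pi_+,\qquad
  \iint_{\Pi_+}(r^{d-1}+z)\,\om^0\,dr\,dz<\infty .
\end{equation}
The symmetry and the sign persist in time, and $\Pi_+$ is invariant under the
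flow \cite[Remark 1.2]{GMT}. Hence the mass and energy
\[
  m=\iint_{\Pi_+}\om\,dr\,dz,\qquad E=\iint_{\Pi_+}|u|^2\,r^k\,dr\,dz
\]
are positive constants. Our main result uses one more moment:
\begin{equation}\label{ass2}
  \iint_{\Pi_+}(r^2+z^2)^{d/2}\,\om^0\,dr\,dz<\infty .
\end{equation}
This holds, in particular, if $\om^0$ has compact support.

\begin{remark}\label{weak}
The $H^s$ regularity plays no role in the proofs. We use only that
$\om(t)\in L^1\cap L^\infty(\R^d)$ locally uniformly in $t$, that $u$ is its
Biot--Savart velocity, that $\om/r^k\in L^1\cap L^\infty$ is transported by
the flow of $u$, and that $E$ is constant. For $d=3$ these properties hold for
the global solutions of \cite{Danchin} with
$\om^0,\om^0/r\in L^1\cap L^\infty$; see \cite[Section 2.1]{CFQ}. The three
theorems below therefore apply to those solutions too, and so to vortex
patches.
\end{remark}

\subsection{Results}

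Stretching is measured by the radial moment
\[
  R(t)=\iint_{\Pi_+}r^{d-1}\,\om(r,z,t)\,dr\,dz .
\]
The main theorem of \cite{GMT} states that \eqref{ass1} implies
$R(t)\ge c(1+t)^b$ for every $b<\frac34$ if $d=3$, and for every
$b<\frac{d}{d^2-2d-2}$ if $d\ge4$. The last exponent equals $\frac23$ at $d=4$
and decreases to $0$ as $d\to\infty$. We first improve this under the same
hypotheses.

\begin{theorem}\label{first}
Let $u$ be as in Theorem~\ref{exist} and assume \eqref{ass1}. There is
$c=c(\om^0)>0$ such that
\[
  R(t)\ge c\,(1+t)^{\frac{d-1}2},\qquad 0\le t<\Tm .
\]
\end{theorem}

Our main result gains more than a further half power of $t$.

\begin{theorem}\label{main}
Let $u$ be as in Theorem~\ref{exist} and assume \eqref{ass1} and \eqref{ass2}.
There are $c,C>0$ such that
\begin{equation}\label{mainbound}
  R(t)\ge c\,(1+t)^{\frac d2}\quad(0\le t<\Tm),\qquad
  \int_0^{\Tm}\bigg[\frac{(1+t)^{\frac d2}}{R(t)}\bigg]^2\frac{dt}{1+t}\le C .
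\end{equation}
They depend only on $d$, $m$, $E$, $R(0)$ and the moment \eqref{ass2}.
If $\Tm=\infty$, then
\begin{equation}\label{mainlim}
  \lim_{t\to\infty}\frac{R(t)}{t^{d/2}}=\infty,\qquad
  \limsup_{t\to\infty}\frac{R(t)}{t^{d/2}\sqrt{\log t}}=\infty .
\end{equation}
\end{theorem}

The same method bounds quantities which, unlike $R$, are not known to be
monotone.

\begin{theorem}\label{norms}
Under the hypotheses of Theorem~\ref{main} there are $c,T_0>0$, depending on
$\om^0$, such that for every $t\in[T_0,\Tm)$,
\begin{equation}\label{escape}
  \iint_{\Pi_+\cap\{r\ge ct\}}r^{\frac{d-2}2}\,\om(r,z,t)\,dr\,dz\ge c .
\end{equation}
At all these times:
\begin{enumerate}
\item the support of $\om(t)$ meets $\{r\ge ct\}$, and
$\|\om(t)\|_{L^1(\R^d)}\ge c\,t^{\frac{d-2}2}$;
\item if $\om^0$ has compact support, then
$\|\om(t)\|_{L^p(\R^d)}\ge c\,t^{\frac{d-2}2}$ for all $1\le p\le\infty$;
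\item if $d=3$ and $|\om^0|/r$ is the indicator of a bounded set (see
Remark~\ref{weak}), then $\|\om(t)\|_{L^p(\R^3)}\ge c\,t^{1-\frac1{2p}}$ for
all $1\le p\le\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=3$, the first lower bound for $R$ was $t^{2/15-\epsilon}$, by Choi and
Jeong \cite{CJ}. After \cite{GMT}, Egamberganov and Yao \cite{EY} obtained
$t/\log t$ under \eqref{ass1}, and Theorem~\ref{first} removes this logarithm.
The strongest earlier result, and the closest to ours, is that of Cao, Fan and
Qin \cite{CFQ}: for $d=3$ and compactly supported vorticity,
$R(t)\,t^{-3/2}(\log t)^{5/2}\to\infty$. Thus in three dimensions the gain in
Theorem~\ref{main} is logarithmic. For $d\ge4$ we know of no lower bound later
than that of \cite{GMT}.
\end{remark}

\begin{remark}
Theorem~\ref{norms} gains a power of $t$ even when $d=3$. The bounds proved in
\cite{CFQ} at every large time are $t^{3/4}(\log t)^{-5/4}$ for the radius of
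the support and $t^{1/4}(\log t)^{-25/12}$ for the $L^p$ norms, each with a
diverging prefactor. We obtain $t$ and $t^{1/2}$. These larger rates appear in
\cite{CFQ} for most times in each interval $[T,2T]$, the second with a
logarithmic loss.
\end{remark}

\begin{remark}
Several ingredients come from these papers. Bounding the energy in terms of
$\dot R$ is the strategy of \cite{CJ,GMT}. Writing derivatives of moments as
quadratic forms in $u$, and estimating mass by the velocity on $\{z=0\}$, are
ideas of \cite{EY}. The monotone moment $M$ of Section~\ref{secM} was found
for $d=3$ in \cite{CFQ}, and used there to prove a weaker form of
Proposition~\ref{led}.

We add four things: a coercivity estimate for $-\dot M$ in every dimension
(Proposition~\ref{coercive}); a virial inequality which removes the logarithmic
singularity from the energy kernel (Proposition~\ref{virial}); an interpolation
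inequality involving $-\dot M$ and $\dot R$ together
(Proposition~\ref{nash}); and the observation that escaped vorticity does not
come back (Section~\ref{secnorms}). The first relies on the symmetrization of
Delort \cite{Delort} and Schochet \cite{Schochet}, and the third on the
frequency splitting of Nash \cite{Nash}.
\end{remark}

\begin{remark}
We do not prove that $d/2$ is optimal. For $d=3$ one has $R\lec(1+t)^2$
\cite{EY}, and del Pino, Juneman, Musso and Wei \cite{DJMW} construct a
particular patch with $R\sim t^2$, realizing the eroding dipole of \cite{CGV}.
A purely formal variant of that scenario suggests that other data may grow
more slowly. Let the dipole have radius $\lambda$ and shrinking volume
$\mathcal V$, with $\om/r^k\sim\mathcal V^\alpha$ inside it. Constant energy
requires $\mathcal V^{2+2\alpha}\lambda^k\sim1$ and
$\dot\lambda^2\mathcal V\sim1$. Then $\dot\lambda\sim\lambda^{k/(4+4\alpha)}$
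and $R\sim\lambda^{d/2}$, and the growth exponent of $R$ tends to $d/2$ as
$\alpha\to\infty$.
\end{remark}

\subsection{Organization}

Section~\ref{sec2} computes the time derivative of a general moment and proves
Theorem~\ref{first}. Sections~\ref{secM} and~\ref{secled} show that the energy
spends a time $O(L)$ in the ball of radius $L$. Section~\ref{secvirial}
contains the virial inequality, and Section~\ref{secnash} the interpolation
inequality. Theorems~\ref{main} and~\ref{norms} are deduced in
Sections~\ref{secmain} and~\ref{secnorms}. A planar lemma is left to the
Appendix.

\subsection{Notation}

We set $\rho=(r^2+z^2)^{1/2}$. Unless indicated otherwise, $\iint$ is the
integral over $\Pi_+$ with respect to $dr\,dz$, and $\iiiint$ is the integral
over $\Pi_+^2$ with respect to $dr\,dz\,d\rb\,d\zb$. Thus $\iint\om=m$. We
write $\omb$, $\bar\rho$, and so on, for values at $(\rb,\zb)$. On functions
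of $(r,z)$, $\nabla$ and $\Delta$ are the planar gradient and Laplacian.
Constants $C$, and those implicit in $\lec$, $\gec$, $\sim$, depend only on $d$
and on any parameters shown as subscripts. Times always lie in $[0,\Tm)$.

\section{Kernels, moments, and a first lower bound}\label{sec2}

In this section we assume only \eqref{ass1}.

\subsection{Biot--Savart law}

We take the stream function with the sign opposite to \cite{GMT}, so that it is
positive in $\Pi_+$. By \cite[Section 2.1]{GMT} and oddness,
\begin{equation}\label{stream}
  u_r=\frac{\p_z\psi}{r^k},\quad u_z=-\frac{\p_r\psi}{r^k},\quad
  \psi=\iint G\,\omb\,d\rb\,d\zb,\quad
  G=\frac{(r\rb)^{k/2}}{2\pi}\big[\cF(S)-\cF(\Sb)\big],
\end{equation}
where
\[
  S=\frac{(r-\rb)^2+(z-\zb)^2}{r\rb},\qquad \Sb=\frac{\sigma^2}{r\rb},\qquad
  \sigma^2=(r-\rb)^2+(z+\zb)^2,
\]
and $\cF(s)=\int_0^\pi[2(1-\cos\theta)+s]^{-k/2}\sin^{k-1}\theta\cos\theta\,d\theta$.
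From \cite[Lemmas 3.2 and 3.4, and Section 3.2]{GMT} we quote
\begin{equation}\label{F}
  \cF''(s)>0,\qquad -\cF'(s)\sim\frac1{s(1+s)^{d/2}}\qquad(s>0),
\end{equation}
\begin{equation}\label{Rdot}
  \dot R=\frac{d-1}\pi\iiiint|\cF'(\Sb)|\,(z+\zb)\,(r\rb)^{\frac k2-1}\,\om\omb>0 .
\end{equation}
Since $\Sb-S=4z\zb/(r\rb)$, \eqref{F} shows that the positive continuous kernel
\[
  G_0=\frac2\pi\,(r\rb)^{\frac k2-1}\,z\zb\,|\cF'(\Sb)|
\]
satisfies
\begin{equation}\label{G0}
  G_0\le G,\qquad G_0\lec(r\rb)^{k/2}\,\frac{z\zb}{\sigma^2} .
\end{equation}

In Cartesian terms, \eqref{stream} says that $r^{-k}\psi e_r$ is the Newtonian
potential of $\om e_r$ in $\R^d$. So $u$ is the convolution of $\om e_r$ with a
kernel homogeneous of degree $1-d$, and
\begin{equation}\label{BS}
  \|u\|_{L^2(\R^d)}+\|u\|_{L^\infty(\R^d)}
  +\sup_{\Pi_+}\,r^{-k}\!\iint|\nabla G|\,\omb\,d\rb\,d\zb
  \lec\|\om\|_{L^1(\R^d)}+\|\om\|_{L^{2d}(\R^d)} .
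\end{equation}
The velocity is continuous and lies in $W^{1,p}_{loc}$ for all $p<\infty$. By
symmetry, $u_r=0$ on $\{r=0\}$ and $u_z=\psi=0$ on $\{z=0\}$. Also
$|\psi|\le\|u\|_\infty r^{k+1}$.

To integrate by parts at a fixed time we use the truncations
$\om_n=\om\mathbf 1_{\{\rho<n\}}$. Their velocities $u^n$ have the properties
just listed and are $O(\rho^{1-d})$ at infinity. By \eqref{BS}, $u^n\to u$ in
$L^2\cap L^\infty(\R^d)$. For example, integrating
$\om=-\nabla\cdot(r^{-k}\nabla\psi)$ against $\psi$ for the truncations, and
letting $n\to\infty$, gives
\begin{equation}\label{energy}
  E=\iint\psi\,\om=\iiiint G\,\om\omb .
\end{equation}

\subsection{Time derivatives of moments}

On compact time intervals $u$ is bounded, so particles move a bounded distance.
The moments in \eqref{ass1}, and the one in \eqref{ass2} when it is assumed,
therefore remain locally bounded in time. Differentiation along trajectories
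gives, for each weight $w$ used in this paper,
\begin{equation}\label{ddt}
  \frac d{dt}\iint w\,\om=\iint(u\cdot\nabla w)\,\om .
\end{equation}
To $w$ we associate the vector field $X=(X_r,X_z)=r^{-k}(\p_zw,-\p_rw)$ and
the quadratic form
\begin{equation}\label{Q}
\begin{split}
  Q_w&=r^k\big[\p_rX_r\,u_r^2+\p_zX_z\,u_z^2+(\p_zX_r+\p_rX_z)\,u_ru_z\big]\\
  &=\Big(w_{rz}-\frac krw_z\Big)u_r^2-w_{rz}u_z^2
   +\Big(w_{zz}-w_{rr}+\frac krw_r\Big)u_ru_z .
\end{split}
\end{equation}
Here subscripts on $u$ and $X$ denote components, and subscripts on $w$ denote
derivatives.

\begin{lemma}\label{mult}
Let $w\in C^1(\overline{\Pi_+})\cap C^2(\Pi_+)$, with $\nabla w=O(\rho^k)$ at
infinity and $\iint|\nabla w|\,\om<\infty$.
\begin{enumerate}
\item[(a)] If $\nabla X$ is bounded, $w_z(0,z)=0$ and $w_r(r,0)\ge0$, then
\[
  \iint(u\cdot\nabla w)\,\om\ge\iint Q_w+\frac12\int_0^\infty(w_ru_r^2)(r,0)\,dr .
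\]
\item[(b)] If the form $Q_w$ is non-positive at each point, $w_z(0,z)\ge0$ and
$w_r(r,0)=0$, then
\[
  \iint(u\cdot\nabla w)\,\om\le\iint Q_w .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $h=\frac12(u_z^2-u_r^2)$, \eqref{divcurl} gives
\[
  u_r\om=\p_r(u_ru_z)+\p_zh+\frac kru_ru_z,\qquad
  u_z\om=\p_rh-\p_z(u_ru_z)-\frac kru_r^2 .
\]
Hence
\[
  (u\cdot\nabla w)\,\om=Q_w+\p_r\big[w_ru_ru_z+w_zh\big]+\p_z\big[w_rh-w_zu_ru_z\big].
\]
Integrate this identity, written for $(u^n,\om_n)$, over
$\{r>\epsilon,\ z>0,\ \rho<1/\epsilon\}$. The flux through the arc is
$O(\epsilon^{d-1})$. As $\epsilon\to0$, the other boundary terms tend to
\[
  \frac12\int_0^\infty w_r\,(u^n_r)^2\Big|_{z=0}\,dr
  -\frac12\int_0^\infty w_z\,(u^n_z)^2\Big|_{r=0}\,dz .
\]
This proves both inequalities for $(u^n,\om_n)$. As $n\to\infty$ the left sides
converge, because $u^n\to u$ uniformly. In (a), the integral of $Q_w$ converges
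because $u^n\to u$ in $L^2(\R^d)$, and Fatou's lemma applies to the boundary
term. In (b), Fatou's lemma applies to $-Q_w$.
\end{proof}

We record two cases. First, (b) with $w=z$ gives
\begin{equation}\label{Zdot}
  -\dot Z\ge k\iint\frac{u_r^2}r,\qquad Z(t):=\iint z\,\om .
\end{equation}
Second, let $w=g(r)$ with $g'=r^k\gamma$, where $\gamma\ge0$ is smooth and
$\gamma,\gamma'$ are bounded. Then $X=(0,-\gamma)$ and
$Q_w=-r^k\gamma'u_ru_z$, so (a) gives
\begin{equation}\label{flux}
  \frac d{dt}\iint g\,\om\ge\frac12\int_0^\infty r^k\gamma\,u_r(r,0,t)^2\,dr
  -\frac12\|\gamma'\|_\infty E .
\end{equation}

\subsection{Escape of mass and the proof of Theorem~\ref{first}}

Let $\langle\cdot\rangle$ denote the average over $0\le t\le T$. We will find
$a,T_0>0$ such that
\begin{equation}\label{half}
  \Big\langle\iint_{r\le L}\om\Big\rangle\le\frac m2,\qquad L=a\sqrt T,\quad T\ge T_0 .
\end{equation}
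Given $0<H\le L/2$, cover $\Pi_+\cap\{r\le L\}$ by
\[
  A_1=\{z>H\},\qquad A_2=\{2H\le r\le L,\ z\le H\},\qquad A_3=\{r<2H,\ z\le H\}.
\]
By \eqref{Zdot}, $\iint_{A_1}\om\le Z(0)/H$.

For $A_2$ we use the velocity on the plane, which by \eqref{stream} is
\[
  u_r(r,0,t)=\iint\frac2\pi\,r^{-k}(r\rb)^{\frac k2-1}\,\zb\,|\cF'(S)|\;\omb\,d\rb\,d\zb\ge0 .
\]
If $|r-\rb|\le\zb\le\rb/2$, the kernel is $\gec1/\zb$ by \eqref{F}.
Integration in $r$ therefore yields
\begin{equation}\label{massplane}
  \iint_{A_2}\om\lec\int_H^{2L}u_r(r,0,t)\,dr .
\end{equation}
Fix a smooth $\eta\ge0$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.
Apply \eqref{flux} with $\gamma=\eta(r/\ell)$ and $g(0)=0$, so that
$0\le g\lec\ell^{k+1}$. We get
\[
  \Big\langle\int_\ell^{2\ell}r^ku_r(r,0,t)^2\,dr\Big\rangle
  \lec\frac{\ell^{k+1}m}T+\frac E\ell ,
\]
and by Cauchy--Schwarz,
\[
  \Big\langle\int_\ell^{2\ell}u_r(r,0,t)\,dr\Big\rangle
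  \lec\ell\sqrt{m/T}+\ell^{-k/2}\sqrt E .
\]
Sum over $\ell=2^jH<2L$, $j\ge0$, and use \eqref{massplane}:
\[
  \Big\langle\iint_{A_1\cup A_2}\om\Big\rangle
  \le\frac{Z(0)}H+CH^{-k/2}\sqrt E+Ca\sqrt m .
\]
We fix $H$ large and $a$ small so that the right side is at most $m/4$.

On the bounded set $A_3$ we have $\om\le(2H)^k\|\om^0/r^k\|_\infty$. So there is
a compact $K\subset\Pi_+$ with $\iint_{A_3\setminus K}\om\le m/8$ at all times.
By \eqref{G0}, for $1\le r\le2$,
\[
  \iint_K\om\lec_K\psi(r,1,t)=r^k\int_0^1u_r\,dz .
\]
Squaring, integrating in $r$ and using \eqref{Zdot} gives
$(\iint_K\om)^2\lec_K-\dot Z$. Thus
$\langle\iint_K\om\rangle\lec_K\sqrt{Z(0)/T}$, and this average is at most
$m/8$ for large $T$. This proves \eqref{half}.

By \eqref{half}, at some time $t\le T$ at least half of the mass lies in
$\{r>L\}$. Since $R$ increases, $R(T)\ge\frac m2(a\sqrt T)^{d-1}$ for
$T\ge T_0$. For $T<T_0$ we use $R(T)\ge R(0)$. Theorem~\ref{first} follows.
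\hfill$\Box$

\section{Lower bounds from the escape of energy}

From now on we assume both \eqref{ass1} and \eqref{ass2}. It is convenient to
set
\[
  v=r^{-k/2}\psi\ge0,\qquad \mu=r^{k/2}\om\ge0,\qquad \kappa=\frac{k(k+2)}4 .
\]
Then, with subscripts on $v$ denoting derivatives,
\begin{equation}\label{veq}
  -\Delta v+\frac{\kappa}{r^2}v=\mu,\qquad r^{k/2}u_r=v_z,\qquad
  r^{k/2}u_z=-v_r-\frac k{2r}v .
\end{equation}
Moreover $v(r,0)=0$, $v=O(r^{k/2+1})$ and $\nabla v=O(r^{k/2})$. Away from the
axis, $v$ is locally in $H^2$ up to $\{z=0\}$.

\subsection{Monotonicity of a mixed moment}\label{secM}

Extending the definition in \cite{CFQ} to all dimensions, let
\[
  \phi(r,z)=\int_0^z(r^2+y^2)^{k/2}\,dy,\qquad M(t)=\iint\phi\,\om,\qquad M_0=M(0).
\]
We have $zr^k\le\phi\sim z\rho^k$ and $|\nabla\phi|\lec\rho^k$. In particular
$M_0<\infty$.

\begin{proposition}\label{Mprop}
We have
\[
  -\dot M\ge D:=k\iint\frac{\rho^{k-2}}r\,(ru_z-zu_r)^2 .
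\]
Consequently $M(t)\le M_0$ and $\int_0^{\Tm}D\,dt\le M_0$.
\end{proposition}

\begin{proof}
The operator $\Delta-\frac kr\p_r$ annihilates $\phi_z=\rho^k$. Hence
$(\Delta-\frac kr\p_r)\phi$ is independent of $z$. It vanishes at $z=0$, and so
everywhere. By \eqref{Q},
\[
  Q_\phi=k\rho^{k-2}\Big[\Big(r-\frac{\rho^2}r\Big)u_r^2-ru_z^2+2zu_ru_z\Big]
  =-\frac{k\rho^{k-2}}r(ru_z-zu_r)^2 .
\]
Now apply \eqref{ddt} and Lemma~\ref{mult}(b).
\end{proof}

The integrand of $D$ sees only one component of $u$. Because $\om\ge0$, however,
$D$ controls the whole velocity, apart from $u_r$ close to the plane.

\begin{proposition}\label{coercive}
Let $\displaystyle B=v_r^2+\frac{z^2}{\rho^2}v_z^2+\frac{v^2}{r^2}$. Then
$\displaystyle\iint\frac B\rho\lec D$.
\end{proposition}

\begin{proof}
Write $r=e^\tau\cos\theta$, $z=e^\tau\sin\theta$, with $(\tau,\theta)$ in the
strip $\mathcal S=\R\times(0,\frac\pi2)$. Then $dr\,dz=\rho^2\,d\tau\,d\theta$
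and $ru_z-zu_r=-r^{-k/2}(v_\tau+\frac k2v)$, so
\[
  D=k\int_{\mathcal S}\frac{e^{-\tau}}{\cos^{k+1}\theta}
  \Big(v_\tau+\frac k2v\Big)^2d\tau\,d\theta .
\]
For fixed $\theta$, $e^{-\tau}v^2\to0$ as $\tau\to-\infty$. Integrating the
cross term by parts gives
\[
  \int_{-\infty}^{\tau_1}e^{-\tau}\Big(v_\tau+\frac k2v\Big)^2d\tau
  =\int_{-\infty}^{\tau_1}e^{-\tau}(v_\tau^2+\kappa v^2)\,d\tau
  +\frac k2e^{-\tau_1}v(\tau_1,\theta)^2 .
\]
Drop the last term and let $\tau_1\to\infty$. Since $k+1\ge2$,
\begin{equation}\label{hardy}
  \int_{\mathcal S}e^{-\tau}\Big(v_\tau^2+\frac{v^2}{\cos^2\theta}\Big)d\tau\,d\theta\lec D .
\end{equation}

It remains to estimate $v_\theta$. Let
$\delta=\min(\theta,\frac\pi2-\theta)\sim\sin\theta\cos\theta$. By \eqref{veq}
and $\mu\ge0$,
\[
  v_{\tau\tau}+v_{\theta\theta}\le\frac{\kappa v}{\cos^2\theta}\le\frac{Cv}{\delta^2} .
\]
Take a Whitney family of discs $\mathcal D_i\subset\mathcal S$ with bounded
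overlap, each of radius half the value of $\delta$ at its centre, such that the
concentric discs $\frac12\mathcal D_i$ cover $\mathcal S$. On $\mathcal D_i$,
each of $\delta$, $\sin\theta$, $e^{-\tau}$ is comparable to its value at the
centre. Lemma~\ref{planar}, rescaled, gives
\[
  \int_{\frac12\mathcal D_i}v_\theta^2\,d\tau\,d\theta
  \lec\int_{\mathcal D_i}\Big(v_\tau^2+\frac{v^2}{\delta^2}\Big)d\tau\,d\theta .
\]
Multiply by the central value of $e^{-\tau}\sin^2\theta$, sum over $i$, and use
\eqref{hardy}:
\begin{equation}\label{angular}
  \int_{\mathcal S}e^{-\tau}\sin^2\theta\;v_\theta^2\,d\tau\,d\theta\lec D .
\end{equation}
Finally, $\rho v_r=\cos\theta\,v_\tau-\sin\theta\,v_\theta$ and
$\rho v_z=\sin\theta\,v_\tau+\cos\theta\,v_\theta$, so
\[
  \rho^2B\lec v_\tau^2+\sin^2\theta\;v_\theta^2+\frac{v^2}{\cos^2\theta} .
\]
The claim follows from \eqref{hardy} and \eqref{angular}.
\end{proof}

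\subsection{An upper bound for the local kinetic energy}\label{secled}

\begin{proposition}\label{led}
For every $L>0$,
\[
  \int_0^{\Tm}\iint_{\rho\le L}\psi\,\om\;dt\lec LM_0 .
\]
\end{proposition}

\begin{proof}
Let $\Lambda=(L^2+\rho^2)^{1/2}$, $w=zr^{k+1}/\Lambda$ and $W(t)=\iint w\,\om$.
Since $0\le w\le zr^k\le\phi$, we have $0\le W\le M_0$. The field associated
with $w$ is
\[
  X_r=\frac r\Lambda-\frac{rz^2}{\Lambda^3},\qquad
  X_z=-\frac{(k+1)z}\Lambda+\frac{zr^2}{\Lambda^3} .
\]
It satisfies
\[
  \p_rX_r=\frac{L^2}{\Lambda^3}+\frac{3r^2z^2}{\Lambda^5},\qquad
  |\p_zX_z|\lec\frac1\Lambda,\qquad
  |\p_zX_r|+|\p_rX_z|\lec\frac z{\Lambda^2} .
\]
Using $\Lambda\ge\rho$ and \eqref{veq}, we obtain
\[
  Q_w\ge\frac{L^2}{\Lambda^3}r^ku_r^2-\frac{Cr^k}\rho\Big(u_z^2+\frac{z^2}{\rho^2}u_r^2\Big)
  \ge\frac{L^2}{\Lambda^3}v_z^2-\frac{C'B}\rho .
\]
By Lemma~\ref{mult}(a) and Proposition~\ref{coercive},
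$\iint L^2\Lambda^{-3}v_z^2\le\dot W+CD$. Also $\iint_{\rho\le2L}B\lec LD$.
Integrating both inequalities in time gives
\begin{equation}\label{ledv}
  \int_0^{\Tm}\iint_{\rho\le2L}\Big(|\nabla v|^2+\frac{v^2}{r^2}\Big)dt\lec LM_0 .
\end{equation}
Let $0\le\chi\le1$ be a cutoff equal to $1$ for $\rho\le L$, supported in
$\rho\le2L$, with $|\nabla\chi|\lec1/L$. Testing \eqref{veq} with $\chi v$,
\[
  \iint_{\rho\le L}\psi\,\om\le\iint\chi v\mu
  =\iint\Big(\nabla v\cdot\nabla(\chi v)+\frac{\kappa\chi v^2}{r^2}\Big)
  \lec\iint_{\rho\le2L}\Big(|\nabla v|^2+\frac{v^2}{r^2}\Big).
\]
Together with \eqref{ledv}, this is the claim.
\end{proof}

\subsection{A virial inequality}\label{secvirial}

The kernel $G$ is logarithmically singular on the diagonal, whereas $G_0$ is
not. Set
\[
  J(t)=\iiiint G_0\,\om\omb ,
\]
so that $0<J\le E$ by \eqref{G0} and \eqref{energy}. On average in time, $J$ is
at least a fixed fraction of $E$. We see this from the moment
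$N(t)=\iint r^{d-1}z\,\om$, which is finite by \eqref{ass2}. For $d=3$ it is the
classical moment that locates the centre of a system of rings
\cite[Art.~162]{Lamb}.

\begin{proposition}\label{virial}
For $0<T<\Tm$,
\[
  \int_0^TJ\,dt\ge\frac k{2d}\,ET-\frac{N(0)}d .
\]
\end{proposition}

\begin{proof}
By \eqref{ddt} and \eqref{stream},
\[
  \dot N=\iint\big[(k+1)z\,\p_z\psi-r\,\p_r\psi\big]\om
  =d\iint(z\,\p_z\psi)\,\om-\iint(r\,\p_r\psi+z\,\p_z\psi)\,\om .
\]
Insert \eqref{stream} and symmetrize in $(r,z)\leftrightarrow(\rb,\zb)$. The
integrals converge absolutely by \eqref{BS}. As $G$ is symmetric and homogeneous
of degree $k$, the last integral equals $\frac k2E$. Therefore
\[
  \dot N=\frac d2\iiiint\big[(z\p_z+\zb\p_{\zb})G\big]\,\om\omb-\frac k2E .
\]
Since $\cF'(S)\le\cF'(\Sb)<0$,
\[
  (z\p_z+\zb\p_{\zb})G
  =\frac{(r\rb)^{\frac k2-1}}\pi\Big[(z-\zb)^2\cF'(S)-(z+\zb)^2\cF'(\Sb)\Big]\le2G_0 .
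\]
Thus $\dot N\le d\,J-\frac k2E$. Integrate in time and use $N(T)\ge0$.
\end{proof}

\subsection{Upper bounds for the regularized energy}\label{secnash}

For $L>0$ define
\[
  \Sigma_L=\{(r,z,\rb,\zb)\in\Pi_+^2:\ \rho>L,\ \bar\rho>L,\ \sigma<\rho/4\},\qquad
  J_L(t)=\iiiint_{\Sigma_L}G_0\,\om\omb .
\]
The pairs in $\Sigma_L$ are far from the origin, and relatively close to each
other and to the plane.

\subsubsection{Estimate outside \texorpdfstring{$\Sigma_L$}{Sigma}}

Since $G_0\le G$, the pairs with $\min(\rho,\bar\rho)\le L$ contribute at most
$2\iint_{\rho\le L}\psi\om$ to $J$. For the other pairs outside $\Sigma_L$ we
have $\sigma\ge\rho/4$, and \eqref{G0} gives
\[
  G_0\lec\frac{(\rho\bar\rho)^{k/2}z\zb}{\rho^2}
  \lec\frac{\phi\bar\phi}{(\rho\bar\rho)^{k/2}\rho^2}\le L^{-d}\phi\bar\phi .
\]
Hence
\begin{equation}\label{split}
  J\le J_L+2\iint_{\rho\le L}\psi\,\om+CL^{-d}M_0^2 .
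\end{equation}

\subsubsection{Estimates in \texorpdfstring{$\Sigma_L$}{Sigma}}

In $\Sigma_L$ we have $z+\zb<\rho/4$ and $|r-\rb|<\rho/4$, and so
\begin{equation}\label{geom}
  \rho/2\le r,\rb\le5\rho/4 .
\end{equation}
Since $z\zb\le\sigma^2/4$, a first consequence of \eqref{G0} is
\begin{equation}\label{crude}
  J_L\lec\Big(\iint_{r\ge L/2}\mu\Big)^2 .
\end{equation}
The next estimate is the main step in the proof of Theorem~\ref{main}.

\begin{proposition}\label{nash}
For every $L>0$,
\[
  J_L\lec L^{-\frac{d-3}4}\,M^{\frac12}\,D^{\frac14}\,\dot R^{\frac12} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to two functions on the line.}
Let $\ell$ range over $\{2^jL:j\ge0\}$ and put
\[
  \Omega_\ell=[\ell/2,3\ell]\times[0,\ell],\qquad
  \Omega_\ell^*=[\ell/4,4\ell]\times[0,2\ell].
\]
The sets $\Omega_\ell^*$ have bounded overlap. By \eqref{geom}, a pair in
$\Sigma_L$ with $\ell<\rho\le2\ell$ belongs to $\Omega_\ell\times\Omega_\ell$.
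Choose smooth $0\le\chi_\ell\le1$ on $\R\times[0,\infty)$, equal to $1$ on
$\Omega_\ell$ and supported in $\Omega_\ell^*$, with
$|\nabla^i\chi_\ell|\lec\ell^{-i}$ for $i=1,2$. Set $\mu_\ell=\chi_\ell\mu$.

Let $P_z(y)=\frac1\pi\frac z{y^2+z^2}$ be the Poisson kernel, and define for
$y\in\R$
\[
  U_\ell(y)=\iint P_z(y-r)\,\mu_\ell,\qquad q_\ell(y)=\iint zP_z(y-r)\,\mu_\ell .
\]
We have $z\zb/\sigma^2\le\pi zP_{z+\zb}(r-\rb)$ and $P_z*P_{\zb}=P_{z+\zb}$. So
\eqref{G0} gives
\begin{equation}\label{qU}
  J_L\lec\sum_\ell\iiiint zP_{z+\zb}(r-\rb)\,\mu_\ell\bar\mu_\ell
  =\sum_\ell\int_\R q_\ell U_\ell\,dy
  \le\sum_\ell\|q_\ell\|_{L^2}\|U_\ell\|_{L^2} .
\end{equation}

\emph{Step 2: estimate of $U_\ell$.} In the same way,
\[
  \|U_\ell\|_{L^2}^2=\frac1\pi\iiiint\frac{z+\zb}{\sigma^2}\,\mu_\ell\bar\mu_\ell .
\]
On $\Omega_\ell^*\times\Omega_\ell^*$ we have $\Sb\lec1$, and hence
$|\cF'(\Sb)|\sim r\rb/\sigma^2$ by \eqref{F}. Comparison with \eqref{Rdot} shows
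that
\begin{equation}\label{Ubound}
  \sum_\ell\|U_\ell\|_{L^2}^2\lec\dot R .
\end{equation}

\emph{Step 3: estimate of $q_\ell$.}
Let $M_\ell=\iint_{\Omega_\ell^*}\phi\,\om$, so that $\sum_\ell M_\ell\lec M$.
Since $zr^k\le\phi$,
\begin{equation}\label{qL1}
  \|q_\ell\|_{L^1}=\iint z\,\mu_\ell\lec\ell^{-k/2}M_\ell .
\end{equation}
Next we bound half a derivative of $q_\ell$. With $V=\chi_\ell v$,
\eqref{veq} gives
\[
  \mu_\ell=-\Delta V+f,\qquad
  f=2\nabla\chi_\ell\cdot\nabla v+v\Delta\chi_\ell+\frac{\kappa}{r^2}\chi_\ell v .
\]
Both $V$ and $f$ are supported in $\Omega_\ell^*$, where $r\sim\rho\sim\ell$. On
that set, $|\p_rV|^2+|zf|^2\lec B$. Taking the Fourier transform in the
horizontal variable,
\begin{align*}
  \hat q_\ell(\xi)
  &=\int_0^\infty ze^{-|\xi|z}\big[(\xi^2-\p_z^2)\hat V+\hat f\,\big]\,dz\\
  &=\int_0^\infty e^{-|\xi|z}\big[2|\xi|\hat V+z\hat f\,\big]\,dz .
\end{align*}
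Here we integrated by parts twice, using
$(\xi^2-\p_z^2)(ze^{-|\xi|z})=2|\xi|e^{-|\xi|z}$. There are no boundary terms,
since both $ze^{-|\xi|z}$ and $\hat V$ vanish at $z=0$. Now Cauchy--Schwarz in
$z$, Plancherel's theorem and Proposition~\ref{coercive} give
\begin{equation}\label{qH}
  \int_\R|\xi|\,|\hat q_\ell|^2\,d\xi\lec\iint\big(|\p_rV|^2+|zf|^2\big)
  \lec\iint_{\Omega_\ell^*}B\lec\ell D .
\end{equation}
For any $\lambda>0$, use \eqref{qL1} where $|\xi|\le\lambda$ and \eqref{qH}
where $|\xi|>\lambda$. This gives
$\|q_\ell\|_{L^2}^2\lec\lambda\ell^{-k}M_\ell^2+\lambda^{-1}\ell D$. Optimizing
in $\lambda$, and using $k\ge1$ and $\ell\ge L$,
\[
  \|q_\ell\|_{L^2}^2\lec\ell^{-\frac{k-1}2}M_\ell D^{\frac12},\qquad
  \sum_\ell\|q_\ell\|_{L^2}^2\lec L^{-\frac{d-3}2}MD^{\frac12} .
\]
Combine this with \eqref{qU} and \eqref{Ubound}, by Cauchy--Schwarz in $\ell$.
\end{proof}

\subsection{Growth of the radial moment and the proof of
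Theorem~\ref{main}}\label{secmain}

Take $L=aT$, with $0<a<1$ to be chosen. Integrate \eqref{split} over $[aT,T]$.
Propositions~\ref{led} and~\ref{virial}, together with
$\int_0^{aT}J\,dt\le aET$, give
\[
  \int_{aT}^TJ_{aT}(t)\,dt\ge
  \Big[\frac k{2d}E-aE-CaM_0\Big]T-\frac{N(0)}d-Ca^{-d}T^{1-d}M_0^2 .
\]
Fix $a$ so small that the bracket is at least $\frac k{4d}E$. Then there is
$T_0\ge1$ such that
\begin{equation}\label{outer}
  \int_{aT}^TJ_{aT}(t)\,dt\ge\frac k{8d}ET,\qquad T_0\le T<\Tm .
\end{equation}
The numbers $a$ and $T_0$ depend only on $d$, $E$ and upper bounds for $M_0$ and
$N(0)$. Such bounds are supplied by $m$ and the moment \eqref{ass2}.

Let $I(T)=\int_{aT}^TD\,dt$. By \eqref{outer}, Proposition~\ref{nash} and
H\"older's inequality in time,
\[
  ET\lec(aT)^{-\frac{d-3}4}M_0^{\frac12}\,I(T)^{\frac14}\,R(T)^{\frac12}\,T^{\frac14} .
\]
Raising this to the fourth power, we obtain
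\begin{equation}\label{key}
  \frac{T^d}{R(T)^2}\lec\frac{M_0^2}{a^{d-3}E^4}\,I(T),\qquad T_0\le T<\Tm .
\end{equation}
By Proposition~\ref{Mprop} and Fubini's theorem,
\[
  I(T)\le M_0,\qquad \int_0^{\Tm}I(T)\,\frac{dT}T\le M_0\log\frac1a .
\]
Since also $R(T)\ge R(0)$ for $T<T_0$, both inequalities in \eqref{mainbound}
follow from \eqref{key}.

Suppose now that $\Tm=\infty$. As $D$ is integrable, $I(T)\to0$, and \eqref{key}
gives the first limit in \eqref{mainlim}. If $R(t)=O(t^{d/2}\sqrt{\log t})$, the
integral in \eqref{mainbound} would diverge. This gives the second.
\hfill$\Box$

\subsection{Growth at every large time and the proof of
Theorem~\ref{norms}}\label{secnorms}

Let $T_0\le T<\Tm$ and $L=aT$ be as above. By \eqref{outer} and \eqref{crude},
there is a time $t_*\in[aT,T]$ at which
\[
  \iint_{r\ge L/2}\mu(t_*)\ge c_1\sqrt E,\qquad c_1=c_1(d)>0 .
\]
We show that little of this can be lost between $t_*$ and $T$. Let $\zeta$ be
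smooth and non-decreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on
$[\frac12,\infty)$. Put $g(r)=r^{k/2}\zeta(r/L)$. Then $\gamma=r^{-k}g'$ is
non-negative and bounded, and $\|\gamma'\|_\infty\lec L^{-\frac k2-2}$.
Integrating \eqref{flux} over $[t_*,T]$,
\[
  \iint_{r\ge L/4}\mu(T)\ge\iint g\,\om(T)\ge c_1\sqrt E-CET\,(aT)^{-\frac k2-2} .
\]
After enlarging $T_0$, the right side is at least $\frac12c_1\sqrt E$. This
proves \eqref{escape}.

It follows from \eqref{escape} that
\begin{equation}\label{allmoments}
  \iint r^j\,\om(t)\ge c\,(ct)^{j-\frac k2}\qquad\text{for all } j\ge\frac k2 .
\end{equation}
The three assertions are now immediate, with a smaller $c$. The first follows
from \eqref{escape} and the case $j=k$. For the second, the set
$\{\om(t)\ne0\}\subset\R^d$ has a constant finite volume $\mathcal V_0$, so
$\|\om\|_{L^1}\le\max(1,\mathcal V_0)\|\om\|_{L^p}$. For the third, $|\om|=r$
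wherever $\om\ne0$. Thus $\|\om\|_{L^\infty}\ge ct$, and for $p<\infty$ we apply
\eqref{allmoments} to $\|\om\|_{L^p(\R^3)}^p=4\pi\iint r^p\om$.
\hfill$\Box$

\section{Appendix: a lemma on planar supersolutions}

\begin{lemma}\label{planar}
Let $\mathcal D\subset\R^2$ be the unit disc and let $A\ge0$. If
$v\in H^2(\mathcal D)$ satisfies $v\ge0$ and $\Delta v\le Av$, then
\[
  \int_{\frac12\mathcal D}(\p_2v)^2\lec_A\int_{\mathcal D}\big[(\p_1v)^2+v^2\big].
\]
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\mathcal D)$ with $0\le\eta\le1$ and $\eta=1$ on
$\frac12\mathcal D$, and put $V=\eta^2v$. We claim that
\begin{equation}\label{L1}
  \|\Delta V\|_{L^1}\lec_A\|v\|_{L^2(\mathcal D)} .
\end{equation}
Since $|\Delta v|\le2Av-\Delta v$, integration by parts gives
$\int\eta^2|\Delta v|\lec_A\int_{\mathcal D}v$. Next, multiply $\Delta v\le Av$
by $\eta^2/(v+\epsilon)$ and integrate:
\[
  \int\frac{\eta^2|\nabla v|^2}{(v+\epsilon)^2}
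  \le2\int\frac{\eta\nabla\eta\cdot\nabla v}{v+\epsilon}+A\int\eta^2 .
\]
By Cauchy--Schwarz, the left side is $\lec_A1$. Hence
$\int\eta|\nabla v|\lec_A\|v+\epsilon\|_{L^2(\mathcal D)}$. Let $\epsilon\to0$.
As $\Delta V=\eta^2\Delta v+4\eta\nabla\eta\cdot\nabla v+v\Delta(\eta^2)$, this
proves \eqref{L1}.

Now $\p_2V(x)=\frac1{2\pi}\int\frac{x_2-y_2}{|x-y|^2}\Delta V(y)\,dy$.
Integrating by parts, and then symmetrizing in $x\leftrightarrow y$,
\begin{align*}
  \int\big[(\p_1V)^2-(\p_2V)^2\big]\,dx
  &=2\int x_2\,\p_2V\,\Delta V\,dx\\
  &=\frac1{2\pi}\int\!\!\int\frac{(x_2-y_2)^2}{|x-y|^2}\,\Delta V(x)\,\Delta V(y)\,dx\,dy .
\end{align*}
The kernel is bounded by $1$, so
$\int(\p_2V)^2\le\int(\p_1V)^2+\frac1{2\pi}\|\Delta V\|_{L^1}^2$. The lemma
follows from \eqref{L1}.
\end{proof}

\end{document}
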